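\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Sym}{Sym}

\title{Higher-order homological stability in characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that rational $E_3$-algebras satisfying the standard connectivity estimate exhibit higher-order homological stability with slopes tending to $1$. For such algebras, this extends the periodicity theorem of Randal-Williams to characteristic zero, at the unavoidable cost of allowing nilpotent stabilization maps. It also yields stabilization maps that work at almost all primes simultaneously.
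\end{abstract}
\maketitle

\section{Introduction}

In this paper, we construct higher-order stabilization maps in rational homology. Given spaces $X_0,X_1,\ldots$ with a sufficiently commutative product, the complexes $C_*(X_n;k)$ assemble into a graded $E_2$-algebra $R$ with $\pi_{n,d}(R)=H_d(X_n;k)$. An $R$-module $M$ has a \emph{vanishing line of slope} $\lambda$ if there is a constant $\kappa$ such that $\pi_{n,d}(M)=0$ for $d<\lambda n-\kappa$. Ordinary homological stability is a vanishing line for the cofiber $R/\sigma$ of a class $\sigma\in\pi_{1,0}(R)$, and secondary stability is a steeper vanishing line for the cofiber of a self-map of $R/\sigma$. In general, a \emph{Smith--Toda complex} is an iterated cofiber $R/(\alpha_1,\ldots,\alpha_r)$ of $R$-module maps
\[\alpha_i:\Sigma^{n_i,d_i}R/(\alpha_1,\ldots,\alpha_{i-1})\to R/(\alpha_1,\ldots,\alpha_{i-1}),\qquad n_i>0,\]
and a higher-order stability theorem is a vanishing line for such a complex. Randal-Williams has shown that, in positive characteristic, such theorems follow from three axioms.
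\begin{enumerate}
\item[(C)] We have $\pi_{n,d}(R)=0$ if $n<0$ or $d<0$, and $\pi_{0,0}(R)=k$.
\item[(SCE)] We have $\pi_{n,d}(k\otimes_Rk)=0$ for $d<n$ (the standard connectivity estimate).
\item[(F)] Each $\pi_{n,n}(k\otimes_Rk)$ is finite dimensional.
\end{enumerate}

\begin{theorem}[Periodicity {\cite[Theorem A]{RW}}]\label{thm:RW}
Let $k$ be a field of positive characteristic and $R$ a graded $E_2$-algebra over $k$ satisfying \emph{(C)}, \emph{(SCE)}, and \emph{(F)}. For each $\lambda<1$, there is a Smith--Toda complex $R/(\alpha_1,\ldots,\alpha_r)$ such that
\begin{enumerate}
\item the slopes $d_i/n_i$ are non-decreasing, less than $\lambda$, and of the form $\frac{j}{j+1}$;
\item the complex has a vanishing line of slope $\lambda$; and
\item each $\alpha_i$ is non-nilpotent.
\end{enumerate}
\end{theorem}

A counterexample of Burklund, recorded in \cite{RW}, shows that this theorem fails over $\Q$ if one insists on (3). This leaves open whether (1) and (2), which make up the stability statement, hold in characteristic zero. Our main theorem shows that they do for every $E_3$-algebra.

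\begin{theorem}[Rational periodicity]\label{thm:main}
Let $k$ be a field of characteristic zero and $R$ a graded $E_3$-algebra over $k$ satisfying \emph{(C)}, \emph{(SCE)}, and \emph{(F)}. For each odd $N\geq1$, there is a Smith--Toda complex $R/(\alpha_1,\ldots,\alpha_r)$ with a vanishing line of slope $\frac{N-1}{N}$, in which $\alpha_i$ has bidegree $(n_i,n_i-1)$ for odd integers $n_1\leq\cdots\leq n_r<N$.
\end{theorem}

Taking the least odd $N$ with $\frac{N-1}{N}\geq\lambda$, we obtain (1) and (2), and only the slopes $0,\frac23,\frac45,\frac67,\ldots$ occur. The $E_3$ hypothesis holds, in particular, for the chains on any symmetric monoidal groupoid.

\begin{example}\label{example:basic}
Here is a small instance of the failure of (3). Let $R$ be the free graded commutative $\Q$-algebra on $x,y,v,z$, of bidegrees $(1,0)$, $(2,1)$, $(2,1)$, $(3,2)$, with $\partial v=x^2$ and $\partial z=xy$. It is quasi-isomorphic to its quotient by $(v,x^2)$. Since $\partial z^m=mxyz^{m-1}$, its homology has a basis consisting of $1$ and the classes $xz^m$ and $yz^m$. Thus, every class of positive weight is nilpotent, although $R$ has no vanishing line of slope greater than $\frac23$. Coning off the nilpotent class $x$ gives $R/x\simeq\Lambda(y,v)\otimes\Q[z]$, and $R/(x,z)$ has finite dimensional homology.
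\end{example}

This example is defined over $\Z$, and a non-nilpotent class of positive weight in its reduction modulo $p$ has weight at least $3p$. Allowing nilpotent maps removes this dependence on the prime.

\begin{theorem}[Uniform periodicity]\label{thm:uniform}
Let $R$ be a graded $E_3$-algebra over $\Z$ satisfying \emph{(C)} and \emph{(SCE)}, with each $\pi_{n,d}(R)$ finitely generated. For each $\lambda<1$, there are an integer $m\geq1$ and a Smith--Toda complex over $R[1/m]$ with a vanishing line of slope $\lambda$, in which $\alpha_i$ has bidegree $(n_i,n_i-1)$ for odd integers $n_1\leq\cdots\leq n_r$.
\end{theorem}

Reducing modulo the primes not dividing $m$, we obtain higher-order stability theorems whose periods and stable ranges do not depend on the prime. In Theorem \ref{thm:slopes}, we also prove a version of Theorem \ref{thm:main} under a connectivity estimate of arbitrary slope.

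Secondary stability was discovered for mapping class groups by Galatius, Kupers, and Randal-Williams \cite{GKRW}, and related phenomena occur for configuration spaces \cite{MW,Himes}. The general theory, including the formulation used here, is due to Randal-Williams \cite{RW}. Wang has applied it to the general linear groups over $\mathbb{F}_2$ \cite{Wang}.

\begin{remark}
We do not settle the question for arbitrary $E_2$-algebras. We use the $E_3$-structure only to identify the underlying associative algebra with a commutative one in characteristic zero; see \S\ref{section:E2}.
\end{remark}

\subsection{Stabilization maps}

We describe the idea informally. Think of $R$ as a free graded commutative algebra with a differential. Finitely many exterior generators affect only the intercept of a vanishing line, so the task is to remove the polynomial generators of low slope. Such a generator $z$ need not be a cycle. In characteristic $p$, one can use $z^p$ instead. In characteristic zero, the obstruction $\partial z$ persists for every power of $z$.

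Coning off $\partial z$ does not help, since it has odd degree: killing it by a map of commutative algebras introduces a new polynomial generator in the same bidegree as $z$. Instead, we cone off even classes of smaller weight. For example, if $\partial z=uyy'$, with $u$ of bidegree $(1,1)$ and $y,y'$ of bidegree $(2,1)$, then we cone off $uy$.

\subsection{Koszul towers}

In general, $\partial z$ need not be a product of cycles, but there is no need to factor it. We cone off all of $\pi_{1,0}$, then all of $\pi_{3,2}$ of the result, then all of $\pi_{5,4}$, and so on. Each step adjoins finitely many exterior generators and produces a commutative algebra. Our key result, Proposition \ref{prop:hurewicz}, shows that each obstruction has vanished by the time it is reached.

\section{Algebraic background}

Here we fix notation and recall the facts that reduce our problem to commutative algebra. Except in \S\ref{section:primes}, we work over a field $k$ of characteristic zero.

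\subsection{Weights and codegrees}

An element of bidegree $(n,d)$ has \emph{weight} $n$, \emph{degree} $d$, and \emph{codegree} $n-d$. We call it even or odd according to its degree, which alone determines signs. In particular, an element of codegree $1$ is even if and only if its weight is odd. Differentials have bidegree $(0,-1)$, so they raise codegree by $1$. We write $\pi_{n,d}$ for homology and $\Sigma^{n,d}$ for the shift. A bigraded vector space is of \emph{finite type} if it is finite dimensional in each bidegree.

We write $\Sym(V)$ for the free graded commutative algebra on $V$, and we abbreviate ``commutative differential graded algebra'' to cdga.

\begin{lemma}\label{lem:vanishing}
Let $A=(\Sym(V),\partial)$ be a cdga. If $\bigoplus_{d<\lambda n}V_{n,d}$ is finite dimensional and odd, then $A$ has a vanishing line of slope $\lambda$.
\end{lemma}
\begin{proof}
Choose a bihomogeneous basis of $V$. Each of the finitely many basis elements with $d<\lambda n$ occurs at most once in a nonzero monomial, so $d-\lambda n$ is bounded below on monomials.
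\end{proof}

\subsection{Minimal models}

A \emph{free model} is a cdga $(\Sym(W),\partial)$ such that $W$ is concentrated in non-negative bidegrees other than $(0,0)$ and $\partial W\subseteq\Sym^{\geq1}(W)$. We write $\partial_1:W\to W$ for the linear part of the differential, and we call the model \emph{minimal} if $\partial_1=0$. The following facts are standard, and their proofs are unaffected by the weight; see \cite[\S\S12, 14, 16]{FHT} and \cite[\S\S6--7]{Avramov}.

\begin{proposition}\label{prop:models}
Let $A$ be a cdga satisfying \emph{(C)}.
\begin{enumerate}
\item There is a minimal model $\Sym(V)$ quasi-isomorphic to $A$.
\item If $\Sym(W)$ is any free model quasi-isomorphic to $A$, then $V$ is isomorphic to the homology of $(W,\partial_1)$.
\item The homology of the derived tensor product $k\otimes_Ak$ is isomorphic to $\Sym(\Sigma^{0,1}V)$.
\end{enumerate}
\end{proposition}

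We write $Q(A)=V$. Projection to $\Sym^1(V)$ defines the \emph{Hurewicz map} \[h:\pi_{n,d}(A)\to Q(A)_{n,d}.\] By (3), $A$ satisfies (SCE) and (F) if and only if $Q(A)$ is concentrated in codegree at most $1$ and each $Q(A)_{n,n-1}$ is finite dimensional. In this case, we call $A$ \emph{standard}. By (3) and the bar spectral sequence, $\pi_{*,*}(A)$ is of finite type if and only if $Q(A)$ is. In this case, we say that $A$ is of finite type.

\subsection{Commutativity}

Fresse and Willwacher prove that the map of little discs operads $E_a\to E_b$ is rationally formal for $b-a\geq2$ \cite{FW}; over $\mathbb{R}$, the case $b\geq2a+1$ is due to Lambrechts and Voli\'c \cite{LV}. In particular, the map $C_*(E_1;k)\to C_*(E_3;k)$ is connected to the induced map on homology by a zigzag of quasi-isomorphisms of arrows of operads. This has the following well known consequence.

\begin{proposition}\label{prop:commutative}
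The underlying $E_1$-algebra of a graded $E_3$-algebra over $k$ satisfying \emph{(C)} is equivalent to a cdga.
\end{proposition}
\begin{proof}
By (C), the algebra is augmented, so it suffices to treat its augmentation ideal as a nonunital algebra. In characteristic zero, algebras over an operad may be rectified, and a quasi-isomorphism of operads induces an equivalence of homotopy theories of algebras \cite{Hinich}. By formality, the underlying $E_1$-algebra is therefore equivalent to the restriction of an $H_*(E_3;k)$-algebra along $H_*(E_1;k)\to H_*(E_3;k)$. This map factors through the commutative operad $H_0(E_3;k)$.
\end{proof}

The three axioms, Smith--Toda complexes, and vanishing lines all depend only on the underlying $E_1$-algebra.

\section{Koszul towers}

This section contains the construction of our Smith--Toda complexes.

\subsection{Cones}

Let $A$ be a free model and $a\in A$ an even cycle of bidegree $(n,d)$ with $n>0$. We write $A/a$ for the free model obtained by adjoining a generator $e$ of bidegree $(n,d+1)$ with $\partial e=a$. Since $e$ is odd, we have $A/a=A\oplus Ae$. Thus, as an $A$-module, $A/a$ is the cone of multiplication by $a$.

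\begin{definition}
A \emph{Koszul tower} over $A$ is a free model obtained from $A$ by finitely many steps of this kind.
\end{definition}

At each step, multiplication by the chosen cycle is $A$-linear, so a Koszul tower $B$ is a Smith--Toda complex over $A$. If $E$ is the span of the adjoined generators, then Proposition \ref{prop:models}(2) gives
\begin{equation}\label{eq:generators}
\dim Q(B)_{n,d}\leq\dim Q(A)_{n,d}+\dim E_{n,d}.
\end{equation}

\subsection{A Hurewicz theorem}

The following result produces all of our stabilization maps. It makes no assumption about homology in even weights.

\begin{proposition}\label{prop:hurewicz}
Let $A$ be a standard cdga and $w\geq1$ an odd integer. Suppose that $\pi_{n,n-1}(A)=0$ for all odd $n<w$.
\begin{enumerate}
\item We have $Q(A)_{n,n-1}=0$ for all odd $n<w$.
\item We have $\pi_{n,d}(A)=0$ for all odd $n\leq w$ and all $d\leq n-2$.
\item The map $h:\pi_{w,w-1}(A)\to Q(A)_{w,w-1}$ is surjective.
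\end{enumerate}
\end{proposition}
\begin{proof}
We may take $A=\Sym(V)$ to be minimal. Write $H^s_n=\pi_{n,n-s}$ for homology in weight $n$ and codegree $s$. We argue by induction on $w$. Statement (1) follows from (3) in smaller weights, and (2) is known for $n<w$.

Let $B\subseteq A$ be the sub-cdga generated by the elements of $V$ of weight less than $w$. It agrees with $A$ in weights less than $w$. In weight $w$, the quotient $A/B$ is spanned by products of one generator of weight $w$ with elements of weight $0$, so it lies in codegree at most $1$. We claim that
\begin{equation}\label{eq:claim}
H^s_w(B)=0\qquad\text{for }s\geq2.
\end{equation}
The claim implies (2), since every cycle of $A$ of weight $w$ and codegree at least $2$ lies in $B$. It also implies (3). Indeed, for $z\in V_{w,w-1}$, the cycle $\partial z$ has codegree $2$, so $\partial z=\partial b$ for some $b\in B$ of weight $w$. The element $b$ is decomposable, so $z-b$ is a cycle with Hurewicz image $z$.

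To prove the claim, let $y_1,\ldots,y_r$ be a basis for the generators of $B$ of codegree $1$, ordered so that their weights $m_1,\ldots,m_r$ are non-decreasing. Each $m_i$ is positive, and it is even by (1), so each $y_i$ is an exterior generator. All other generators of $B$ have non-positive codegree. Since $\partial y_i$ has codegree $2$, each of its monomials contains at least two of the $y_j$, necessarily of weight less than $m_i$. Thus $\partial y_i\in(y_1,\ldots,y_{i-1})$. It follows that the algebras $B_i=B/(y_1,\ldots,y_i)$ are cdgas (here we mean the ordinary quotient by an ideal) and that multiplication by $y_i$ gives a short exact sequence of complexes
\[0\to\Sigma^{m_i,m_i-1}B_i\to B_{i-1}\to B_i\to0.\]
We obtain exact sequences
\begin{equation}\label{eq:wang}
H^{s-1}_{n-m_i}(B_i)\to H^s_n(B_{i-1})\to H^s_n(B_i)\to H^s_{n-m_i}(B_i).
\end{equation}

We first show that, for $0\leq i\leq r$,
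\begin{equation}\label{eq:lower}
H^s_n(B_i)=0\qquad\text{for $s\geq1$ and odd $n<w$.}
\end{equation}
For $B_0=B$, this is our hypothesis if $s=1$ and the known part of (2) if $s\geq2$. Given \eqref{eq:lower} for $B_{i-1}$, the sequence \eqref{eq:wang} embeds $H^s_n(B_i)$ in $H^s_{n-m_i}(B_i)$. Since $m_i$ is even, the weight $n-m_i$ is again odd. We may therefore repeat until the weight is negative, which proves \eqref{eq:lower} for $B_i$.

Now take $n=w$ and $s\geq2$. By \eqref{eq:lower}, the first term of \eqref{eq:wang} vanishes for every $i$, so $H^s_w(B)$ embeds in $H^s_w(B_r)$. The algebra $B_r$ is zero in positive codegree, so \eqref{eq:claim} follows.
\end{proof}

\subsection{The odd tower}

\begin{definition}
Let $A$ be a standard free model of finite type. Set $A\langle1\rangle=A$. For odd $n$, let $A\langle n+2\rangle$ be obtained from $A\langle n\rangle$ by coning off cycles representing a basis of $\pi_{n,n-1}(A\langle n\rangle)$.
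\end{definition}

These cycles are even, and the generators adjoined at this stage have bidegree $(n,n)$. By \eqref{eq:generators} and induction, each $A\langle n\rangle$ is standard and of finite type. In particular, each basis is finite, so $A\langle n\rangle$ is a Koszul tower over $A$.

\begin{corollary}\label{cor:tower}
For odd integers $n<N$, we have $Q(A\langle N\rangle)_{n,n-1}=0$.
\end{corollary}
\begin{proof}
Passing from $A\langle n\rangle$ to $A\langle n+2\rangle$ changes nothing in weights less than $n$. In weight $n$, it adds elements only in degrees at least $n$, and it makes every cycle of degree $n-1$ a boundary. Thus $\pi_{n,n-1}(A\langle N\rangle)=0$ for all odd $n<N$, and Proposition \ref{prop:hurewicz}(1) applies.
\end{proof}

\section{Stability phenomena}

We now deduce the results stated in the introduction.

\subsection{Rational periodicity}

\begin{proof}[Proof of Theorem \ref{thm:main}]
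By Propositions \ref{prop:models} and \ref{prop:commutative}, we may assume that $R=\Sym(V)$ is a standard minimal model. It need not be of finite type, so we pass to a subalgebra. The differential of a generator involves only finitely many generators, all of smaller degree. By (F), there is therefore a finite dimensional bigraded subspace $V'\subseteq V$ that contains $V_{n,n-1}$ for all $n<N$ and generates a sub-cdga $A=\Sym(V')$.

Set $X=R\otimes_AA\langle N\rangle$. This is a Koszul tower over $R$, hence a Smith--Toda complex, and its maps have bidegrees $(n_i,n_i-1)$ for odd $n_1\leq\cdots\leq n_r<N$. Let $E$ be the span of the adjoined generators, which has codegree $0$. For odd $n<N$, Corollary \ref{cor:tower} and Proposition \ref{prop:models}(2) show that \[\partial_1:E_{n,n}\to V'_{n,n-1}=V_{n,n-1}\] is surjective. Hence $Q(X)_{n,n-1}=0$ for such $n$.

By \eqref{eq:generators}, $X$ is standard. An element of $Q(X)$ with $d<\frac{N-1}{N}n$ must therefore have $d=n-1$ and $n<N$. These elements span a finite dimensional space, and we have just shown that they have even weight, hence odd degree. Lemma \ref{lem:vanishing}, applied to a minimal model of $X$, completes the proof.
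\end{proof}

The construction also controls the homology along lines parallel to the vanishing line. The argument is that used for extremal stability by Knudsen, Miller, and Tosteson \cite{KMT}, with Proposition \ref{prop:hurewicz} supplying the required cycles.

\begin{theorem}\label{thm:rays}
Let $A$ be a standard free model of finite type and $N\geq1$ an odd integer. For each $(n,d)$, the sum
\[\bigoplus_{t\in\Z}\pi_{n+tN,\,d+t(N-1)}(A\langle N\rangle)\]
is a finitely generated module over $\Sym(\pi_{N,N-1}(A\langle N\rangle))$. For large $t$, the dimension of the $t$th summand is a polynomial in $t$ of degree less than $\dim Q(A)_{N,N-1}$.
\end{theorem}
\begin{proof}
Let $\Sym(V)$ be a minimal model of $A\langle N\rangle$, and set $Z=V_{N,N-1}$. By \eqref{eq:generators}, we have $\dim Z\leq\dim Q(A)_{N,N-1}$. By Proposition \ref{prop:hurewicz}(3), we may change generators so that $Z$ consists of cycles.

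Define the \emph{excess} of the bidegree $(n,d)$ to be $Nd-(N-1)n$. The sum in question is the homology in a fixed excess. A generator of codegree $1$ has excess $n-N$, and any other generator has excess at least $d$, where $d\geq\max(n,1)$. Thus the generators of excess zero span $Z$, those of negative excess are exterior, and only finitely many have excess below any given bound. It follows that the elements of $\Sym(V)$ of a fixed excess form a finitely generated $\Sym(Z)$-module. The differential is $\Sym(Z)$-linear, so the same holds for the homology. Both claims follow, the second by the theory of the Hilbert polynomial.
\end{proof}

\subsection{Almost all primes}\label{section:primes}

Let $R$ be as in Theorem \ref{thm:uniform}. We show that a vanishing line is implied by the vanishing of a single map of finite modules, a condition that spreads out from $\Q$. Criteria of this kind go back to Hopkins, Palmieri, and Smith \cite{HPS}. All tensor products in this subsection are derived.

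\begin{lemma}\label{lem:K}
There are $R$-modules $R=K_0\to K_1\to\cdots$ such that $K_n/K_{n-1}$ is a finite sum of copies of $\Sigma^{n,n}R$ and the colimit $K$ satisfies $\pi_{n,d}(K)=0$ for $d<n$.
\end{lemma}
\begin{proof}
We first show that the right module $\Z$ is obtained from $R$ by attaching cells of bidegrees $(j,e)$ with $e\geq j\geq0$, and with $e\geq2$ if $j=0$. Write $M(j)$ for the weight $j$ part of $M$. The cofiber of $R(0)\to\Z$ lies in degrees at least $2$, which handles weight $0$. Suppose that $j>0$ and that cells of weight less than $j$ have been attached, giving a map $P\to\Z$ whose cofiber $C$ vanishes in weights less than $j$. Then $C(j)\otimes_{R(0)}\Z\simeq(\Z\otimes_R\Z)(j)$. By (C), the lowest nonzero homotopy group of $C(j)$ is also that of this tensor product. By (SCE), $C(j)$ therefore lies in degrees at least $j$, and it may be killed by cells in those degrees.

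Now suppose that $M=K_{n-1}$ has been constructed and that $\pi_{j,d}(M)=0$ for $d<j<n$. We show by induction on $d$ that $\pi_{n,d}(M)=0$ for $d\leq n-2$. The complex $\Z\otimes_RM$ vanishes in weight $n$, so $\pi_{n,d}(M)$ is isomorphic to $\pi_{n,d+1}$ of the cofiber of $M\to\Z\otimes_RM$. This cofiber is built from the objects $\Sigma^{j,e}M$, with $(j,e)$ as above, so it suffices to check that $\pi_{n-j,d+1-e}(M)=0$. For $j>0$, this holds because $d+1-e<n-j$. For $j=0$, it holds because $d+1-e<d$.

Finally, $\pi_{n,n-1}(M)$ is finitely generated, since $M$ is a finite module. We obtain $K_n$ by attaching cells along a finite set of generators.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
Choose an odd $N$ with $\mu=\frac{N-1}{N}>\lambda$, and apply Theorem \ref{thm:main} to $R\otimes\Q$. Maps between finite modules commute with rationalization, so, after inverting an integer, the resulting complex is the rationalization of a Smith--Toda complex $X$ over $R$ with the same bidegrees. The cells of $X$ have bidegrees of the form $(a,a)$ with $a\geq0$.

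Since $R$ is an $E_2$-algebra, its modules form a monoidal category, whose product we denote by $\otimes$. Let $J$ be the fiber of $R\to K$. For $s\geq1$, the module $J^{\otimes s}$ is filtered by the weights of its cells. It has finitely many cells in each weight $j$, all of bidegree $(j,j-s)$. The cofiber of the map
\[\epsilon:J^{\otimes s}\otimes X\to X\]
is built from the modules $J^{\otimes i}\otimes K\otimes X$ with $0\leq i<s$, so its homotopy lies in codegree less than $s$. Thus $\epsilon$ is surjective on homotopy in codegree at least $s$.

Let $F\subseteq J^{\otimes s}$ be the finite subcomplex of cells of weight $j<s/(1-\lambda)$. By induction over cells, the group $[F\otimes X,X]$ is torsion provided that $\pi_{j+a,\,j+a-s}(X)\otimes\Q=0$ for each such $j$ and each cell $(a,a)$ of $X$. The rational vanishing line of slope $\mu$ guarantees this if $(1-\mu)j<s-c$, for a constant $c$ depending only on $X$. Since $1-\mu<1-\lambda$, this inequality holds for all $j<s/(1-\lambda)$ once $s$ is large. Fix such an $s$. After inverting a further integer, $\epsilon$ is null on $F\otimes X$, so it factors through $(J^{\otimes s}/F)\otimes X$.

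We now show by induction on $n\geq0$ that $\pi_{n,d}(X)\neq0$ implies $d\geq\lambda n-s$. This is clear if $n-d<s$. Otherwise, the surjectivity of $\epsilon$ shows that $\pi_{n,d}((J^{\otimes s}/F)\otimes X)\neq0$. Hence $\pi_{n-j,\,d-j+s}(X)\neq0$ for some $j\geq s/(1-\lambda)$. For such $j$, we have $j-s\geq\lambda j$, so the inductive hypothesis gives
\[d\geq\lambda(n-j)-s+(j-s)\geq\lambda n-s.\qedhere\]
\end{proof}

\subsection{Other slopes}

We return to a field of characteristic zero. If one gives up the ordering of the slopes, then (SCE) may be replaced by any linear estimate.

\begin{theorem}\label{thm:slopes}
Let $R$ be a graded $E_3$-algebra over $k$ satisfying \emph{(C)}, with $\pi_{*,*}(R)$ of finite type. Suppose that $\pi_{n,d}(k\otimes_Rk)=0$ for $d<\theta n$. For each $\lambda<\theta$, there is a Smith--Toda complex with a vanishing line of slope $\lambda$, in which each $\alpha_i$ has slope less than $\lambda$.
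\end{theorem}

Fix $\lambda$, and call $\lambda n-d$ the \emph{deficit} of an element of bidegree $(n,d)$. The following analogue of Proposition \ref{prop:hurewicz} may be compared with the theorem of Baues that a simply connected space with only odd reduced cohomology is rationally a wedge of spheres (see \cite{HS}).

\begin{lemma}\label{lem:euler}
Let $A=\Sym(V)$ be a minimal model whose generators have deficit at most $1$, and let $w\geq1$. Suppose that $A$ has no even homology of positive deficit in weights less than $w$.
\begin{enumerate}
\item There are no even generators of positive deficit in weights less than $w$.
\item A nonzero homology class of weight at most $w$ has deficit at most $1$ if it is odd and at most $2$ if it is even.
\item Every even generator of weight $w$ and positive deficit lies in the image of $h$.
\end{enumerate}
\end{lemma}
\begin{proof}
Elements of weight $0$ have non-positive deficit. By induction on $w$, we therefore know (1), and we know (2) in weights less than $w$.

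Let $\delta:A\to\Omega$ be the universal derivation relative to the weight $0$ subalgebra. As a graded module, $\Omega$ is free on the elements $\delta v$, where $v$ ranges over a basis for the generators of positive weight. The derivation multiplying each element by its weight commutes with $\partial$, so it is the composite of $\delta$ with a chain map $\Omega\to A$. Since $w$ is invertible in $k$, the map $\delta$ is injective on homology in weight $w$.

Filter $\Omega$ by the degree of $v$. The associated graded complex is a sum of shifts of $A$. Thus, if $\pi_{w,d}(A)\neq0$, then $(w,d)$ is the sum of the bidegrees of a nonzero class $b\in\pi_{*,*}(A)$ and a generator $v$ of positive weight. If $v$ has weight $w$, then $b$ has weight $0$, and the total deficit is at most $1$. Otherwise, $b$ and $v$ both have weight less than $w$, so each has deficit at most $0$ if even and at most $1$ if odd. This proves (2).

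For (3), let $z$ be such a generator. The odd cycle $\partial z$ has deficit greater than $1$, so it lies in the subalgebra $B$ generated in weights less than $w$. This subalgebra also satisfies our hypotheses. By (2), we have $\partial z=\partial b$ for some $b\in B$, and $h(z-b)=z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:slopes}]
We may assume that $R$ is a minimal model of finite type. By Proposition \ref{prop:models}(3), a generator of weight $n$ has deficit at most $1-(\theta-\lambda)n$. Fix an integer $L\geq1/(\theta-\lambda)$. We construct Koszul towers $R=A_1,A_2,\ldots,A_{L+1}$ such that a minimal model of $A_w$ satisfies the hypotheses of Lemma \ref{lem:euler} for $w$.

Given $A_w$, obtain $A_{w+1}$ by coning off a basis for its even homology of weight $w$ and positive deficit. By Lemma \ref{lem:euler}(2), the span $E$ of the new generators has deficit at most $1$, so the same is true of $Q(A_{w+1})$ by \eqref{eq:generators}. Weights less than $w$ are unchanged. In weight $w$, the quotient $A_{w+1}/A_w$ is spanned by products of elements of $E$ with elements of weight $0$. If such a product is even, then its factor of weight $0$ is odd, so its deficit is at most $0$. Hence $A_{w+1}$ has no even homology of positive deficit in weight $w$, and the construction continues.

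By Lemma \ref{lem:euler}(1), $Q(A_{L+1})$ has no even elements of positive deficit in weights at most $L$. By \eqref{eq:generators} and the choice of $L$, it has no elements of positive deficit in larger weights. It is of finite type, so Lemma \ref{lem:vanishing} applies.
\end{proof}

\subsection{The $E_2$ case}\label{section:E2}

Our arguments apply to any $E_2$-algebra whose underlying $E_1$-algebra is rationally equivalent to a cdga. However, the map $E_1\to E_2$ is not formal \cite{TW}, so the proof of Proposition \ref{prop:commutative} does not extend to all $E_2$-algebras. We have not been able to answer the following.

\begin{question}
Let $R$ be a graded $E_2$-algebra over $\Q$ satisfying (C), (SCE), and (F). For each $\lambda<1$, is there a nonzero finite $R$-module with a vanishing line of slope $\lambda$?
\end{question}

\end{document}
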